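\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hyp}[theorem]{Hypothesis}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbE}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\sd}{\mathsf d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\gep}{\varepsilon}

\title[A global inertial manifold for mean-field systems]{A global inertial manifold for systems with noise and mean-field interaction:\\ the sharp range of the slow-fast reduction}
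\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the flow of laws of the McKean-Vlasov diffusion $\mathrm dX=(\delta F(X)-K(X-\bbE X))\dd t+\sqrt2\sigma\dd B$. Lu\c con and Poquet showed that, for small $\delta$, it has a locally attracting invariant manifold parametrized by the mean. We construct, under an explicit condition on $\delta$, a manifold that attracts every solution with finite second moment, exponentially fast and with an asymptotic phase. If $F$ is $L$-Lipschitz and $k$ is the smallest eigenvalue of $K$, the condition is $\delta L<2k/3$ for isotropic noise and $\delta L<k/2$ for arbitrary noise. Both constants are optimal: above them the mean need not satisfy any closed equation, even along a bounded solution defined for all times. Superlinear fields are also covered. For the FitzHugh-Nagumo model, at parameter values where oscillations had been observed numerically, we prove that periodic solutions exist and that every solution converges to a periodic orbit or to the unique, unstable, equilibrium.
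\end{abstract}

\maketitle

\section{Introduction}

\subsection{Mean-field units with linear coupling}
Consider a population of identical units in $\bbR^d$. Each unit follows a vector field $\delta F$, is pulled towards the population average, and receives its own noise. When the population is infinite, one unit is described by
\begin{equation}\label{eq:MV}
\mathrm dX_t=\big(\delta F(X_t)-K(X_t-m_t)\big)\dd t+\sqrt2\,\sigma\dd B_t,\qquad m_t=\bbE X_t ,
\end{equation}
and its law $\mu_t$ satisfies
\begin{equation}\label{eq:PDE}
\partial_t\mu_t=\nabla\cdot(\sigma\sigma^{T}\nabla\mu_t)+\nabla\cdot\big((K(x-m_t)-\delta F)\mu_t\big).
\end{equation}
By a \emph{solution} of \eqref{eq:PDE} we always mean the flow of laws of a solution of \eqref{eq:MV} with finite second moment. The equation $\dot m_t=\delta\int F\dd\mu_t$ for the mean is not closed. We ask when it becomes closed for large times, so that an ordinary differential equation in $\bbR^d$ governs the long-time behavior of \eqref{eq:PDE}.

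\subsection{The slow-fast reduction and related work}
Periodic solutions of mean-field diffusions go back to Scheutzow \cite{Sch}. For \eqref{eq:PDE} with positive diagonal $K$ and $\sigma$, Lu\c con and Poquet \cite{LP20} proved the following reduction. For $\delta$ small enough there is a positively invariant manifold, parametrized by the mean, whose elements are within $O(\delta)$ of Gaussian measures in a weighted $L^2$ norm. It attracts the initial data that are $O(\delta)$-close to it in such norms, at a rate close to the smallest eigenvalue $k$ of $K$. The dynamics on it is a $\cC^1$-perturbation of the flow of a Gaussian average of $\delta F$. They deduced that noise and interaction make excitable FitzHugh-Nagumo units oscillate.

The same authors later obtained a locally stable periodic solution of the kinetic FitzHugh-Nagumo model \cite{LP21}, and a smooth isochron map near a periodic solution when $F$ is bounded \cite{LP22}. These results are again local and require $\delta$ to be below a non-explicit threshold. In related directions, Qui\~ninao and Touboul \cite{QT} proved concentration at strong coupling, Cormier \cite{Cor} gave a spectral criterion for the local stability of equilibria, and Mourrat and Pillaud-Vivien \cite{MPV} proved oscillations for a Langevin descent-ascent flow with concentrated initial data. We know of no earlier global reduction of \eqref{eq:PDE} to an equation for the mean.

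\subsection{From a local to a global reduction}
We strengthen the theorem of \cite{LP20} in three ways.

First, the manifold is an \emph{inertial manifold} in the sense of \cite{FST}: every solution is exponentially close to one trajectory on it (Theorems~\ref{th:main} and~\ref{th:small}). For isotropic noise the rate is $2k-O(\delta)$.

Second, the smallness of $\delta$ is replaced by an explicit gap condition. For $L$-Lipschitz fields and isotropic noise, a globally attracting Lipschitz manifold over the mean exists for all $F$ and $K$ if and only if $\delta L\le 2k/3$. For arbitrary noise the corresponding threshold is $k/2$ (Theorem~\ref{th:sharp}).

Third, the condition can be checked by hand. It holds for the FitzHugh-Nagumo system simulated in \cite[Section~3.4.1]{LP20}, where $\delta=0.2$, and we prove that this system oscillates (Theorem~\ref{th:FHN}).

\subsection{Invariant cones in Wasserstein space}
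For semilinear equations in Hilbert space, an inertial manifold exists when a spectral gap exceeds twice the Lipschitz constant of the nonlinearity, and the factor $2$ is sharp \cite{Mik,Rom}. One proof uses a differential inequality for an indefinite quadratic form; see \cite{MPS,Smi} and the survey \cite{Zel}. Applied to two copies of \eqref{eq:MV} driven by the same noise, this idea leads to the condition $\delta L<k/2$.

Such a coupling does not use the noise. A perturbation $\xi$ of $X$ changes the law of $X$ only through $\bbE[\xi\,|\,X]$, and a Poincar\'e inequality gives this conditional expectation an additional decay. For isotropic noise the contraction rate of the centered part doubles, which turns $1/2$ into $2/3$. That diffusion improves Wasserstein contraction was shown by Bolley, Gentil and Guillin \cite{BGG} for convergence to an equilibrium. Here the gain is inserted in a cone condition along arbitrary trajectories.

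We borrow three further ideas: functional inequalities for time-inhomogeneous diffusions \cite{CM,CG}, Poincar\'e inequalities for mixtures \cite{BGMZ,CCN}, and the device of \cite{LP20} of pushing the mean outwards far from the region of interest. Periodic orbits are obtained from a two-dimensional inertial manifold as in \cite{Smi,KR}.

\subsection{Organisation of the paper}
The results are stated in Section~\ref{sec:results} and illustrated in Section~\ref{sec:examples}. Section~\ref{sec:apriori} contains the a priori estimates and the cone inequality. The manifold is constructed, and shown to be attracting, in Section~\ref{sec:manifold}. Section~\ref{sec:C1} deals with regularity and with small $\delta$, and Section~\ref{sec:counter} with optimality. The FitzHugh-Nagumo computations are in Appendix~\ref{app:FHN}.

\section{Assumptions and main results}\label{sec:results}

\subsection{Notations and first definitions}
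Throughout, $\delta>0$, $K$ is symmetric with smallest eigenvalue $k>0$, and $\sigma$ is a nonzero $d\times d$ matrix with extreme singular values $\underline\sigma\le\bar\sigma$. We put
\[
\vartheta=\underline\sigma^2/\bar\sigma^2\in[0,1].
\]
Thus $\vartheta=1$ for isotropic noise and $\vartheta=0$ for degenerate noise. Matrices carry the operator norm, $\Vert\cdot\Vert$ is the $L^2$ norm of random variables, and $W_1,W_2$ are the Wasserstein distances. The \emph{centered version} of a law with mean $m$ is its translate by $-m$. For $D\subset\bbR^d$ we write $D_r=\{x:\dist(x,D)<r\}$.

For $v>0$, let $\cG_v$ be the set of probability measures $\mu$ such that, for all Lipschitz $f\in\cC^1(\bbR^d)$,
\begin{equation}\label{eq:Gv}
\Var_\mu f\le v\int|\nabla f|^2\dd\mu,\qquad \int e^{f-\int f\dd\mu}\dd\mu\le e^{v\Vert\nabla f\Vert_\infty^2/2}.
\end{equation}
This set contains the point masses. It is stable under translations, dilations by a factor in $[0,1]$, and weak limits. If $\mu\in\cG_v$ has mean $m$ and $0\le2\alpha v<1$, then
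\begin{equation}\label{eq:gauss}
\int e^{\alpha|x-m|^2}\dd\mu\le(1-2\alpha v)^{-d/2},
\end{equation}
as one sees by integrating \eqref{eq:Gv} for linear $f$ against a Gaussian. In particular the centered elements of $\cG_v$ form a $W_2$-compact set.

\subsection{Main assumptions}
\begin{hyp}\label{hyp:F}
The field $F$ is $\cC^1$ and satisfies the following.
\begin{enumerate}
\item There is $\Lambda\ge0$ with $\xi\cdot DF(x)\xi\le\Lambda|\xi|^2$ for all $x,\xi$, and $\rho:=k-\delta\Lambda>0$. We set $v_0=\bar\sigma^2/\rho$.
\item $|DF(x)|\le Ce^{\gep|x|^2}$ for some $\gep<1/(8v_0)$.
\end{enumerate}
\end{hyp}

\begin{hyp}[Gap condition on $D$]\label{hyp:gap}
Either $D$ is compact and convex, or $D=\bbR^d$ and $DF$ is bounded. There are $v>v_0$, $r>0$, $a\ge\Lambda$ and $b\ge0$ such that
\begin{equation}\label{eq:ab}
\bbE\big[(u-n)\cdot DF(X)(u+n)\big]\le a\Vert u\Vert^2+b|n|^2
\end{equation}
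whenever $X$ has its law in $\cG_v$ and its mean in $D_{2r}$, $n\in\bbR^d$, and $u$ is a bounded centered function of $X$ with values in $\bbR^d$. Moreover
\begin{equation}\label{eq:gap}
\lambda_-:=\delta b\;<\;\lambda_+:=k+\vartheta\rho-\delta a .
\end{equation}
\end{hyp}

\subsection{The inertial manifold and its phase dynamics}
\begin{theorem}\label{th:main}
Under Hypotheses~\ref{hyp:F} and~\ref{hyp:gap} there is a family $\cM=\{\mu^m:m\in D_r\}\subset\cG_{v_0}$, where $\mu^m$ has mean $m$ and centered version $p^m$, with the following properties.
\begin{enumerate}
\item $W_2(p^m,p^{m'})\le|m-m'|$, and $g(m):=\int F\dd\mu^m$ is of class $\cC^1$.
\item If $z$ solves $\dot z=\delta g(z)$ in $D_r$, then $\mu^{z_t}$ solves \eqref{eq:PDE}.
\item A solution defined for all $t\le0$, with bounded variance and with mean in $D$, lies on $\cM$.
\item Let $\mu_t$ be any solution with $\dist(m_t,D)\to0$, and let $\gamma<\lambda_+$. There is a solution of $\dot z=\delta g(z)$ such that, for all large $t$,
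\begin{equation}\label{eq:tracking}
W_1(\mu_t,\mu^{z_t})\le Ce^{-\gamma t},\qquad W_2(\mu_t,\mu^{z_t})\le Ce^{-\min(\gamma,\rho)t}.
\end{equation}
If $\mu_0$ has a finite fourth moment, the rate is $\gamma$ in $W_2$ as well.
\end{enumerate}
\end{theorem}

For Lipschitz fields the range of validity can be determined exactly.

\begin{theorem}\label{th:sharp}
\begin{enumerate}
\item Let $F$ be $\cC^1$ with $|DF|\le L$. If
\begin{equation}\label{eq:threshold}
\delta L<\frac{1+\vartheta}{2+\vartheta}\,k ,
\end{equation}
then Theorem~\ref{th:main} holds with $D=\bbR^d$ and $\lambda_+=(1+\vartheta)(k-\delta L)$. If equality holds in \eqref{eq:threshold}, items (1)--(3) remain true with $g$ Lipschitz instead of $\cC^1$, and there are $C,\gamma>0$ such that every solution satisfies
\begin{equation}\label{eq:endpoint}
W_2(\mu_t,\mu^{m_t})\le C(1+\Vert X_0-m_0\Vert)e^{-\gamma t}.
\end{equation}
\item Let $\delta L>2k/3$. There exist, with $d=2$ and $\sigma=\Id$, a smooth $F$ with $|DF|\le L$, a diagonal $K$ with smallest entry $k$, and a solution $(\mu_t)_{t\in\bbR}$ with bounded second moment, such that
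\[
m_t=m_{t'}\quad\text{and}\quad\dot m_t\ne\dot m_{t'}\qquad\text{for some }t,t' .
\]
If $\delta L>k/2$, the same happens for some $d$ and some singular $\sigma$.
\end{enumerate}
\end{theorem}

In the situation of (2), no graph over the mean, of any regularity, can satisfy Theorem~\ref{th:main}(3) or \eqref{eq:endpoint}. The rate $2(k-\delta L)$ for isotropic noise cannot be improved either, since the variance relaxes exactly at this rate when $F(x)=Lx$ and $K=k\,\Id$. If $K$ and $\sigma$ are positive and diagonal, the change of variable $x\mapsto\sigma^{-1}x$ makes the noise isotropic and preserves $K$. The constant $2/3$ then applies with $L$ measured in the norm $|\sigma^{-1}x|$.

We now return to the setting of \cite{LP20}. Let $K$ and $\sigma$ be positive and diagonal, $Q=K\sigma^{-2}$ and $w_\alpha(x)=e^{\alpha\,x\cdot Qx/2}$. Let $q$ be the centered Gaussian density with covariance $Q^{-1}$, and $\bar F(m)=\int F(m+y)q(y)\dd y$.

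\begin{theorem}\label{th:small}
Let $F$ be $\cC^1$, with $\xi\cdot DF\,\xi\le\Lambda|\xi|^2$ and $|DF(x)|\le Ce^{\gep|x|^2}$ for some $\gep<k/(8\bar\sigma^2)$. Suppose that, for some $c>0$,
\begin{equation}\label{eq:dissip}
F(x)\cdot Qx\le C-c|x|^2,\qquad |DF(x)|=o\big(|F(x)\cdot Qx|\big)\ \text{ as }|x|\to\infty .
\end{equation}
For every large $R$ there is $\delta_0>0$ such that the following holds for $\delta\le\delta_0$ and $D=\{x:x\cdot Qx\le R^2\}$. Theorem~\ref{th:main} applies with $\lambda_+=(1+\vartheta)k-O(\delta)$. The set $D$ is positively invariant for $\dot z=\delta g(z)$, and every solution of \eqref{eq:PDE} satisfies $\dist(m_t,D)\to0$, hence \eqref{eq:tracking}. Finally, for every $\alpha<1$ there is $C_\alpha$ independent of $\delta$ such that
\begin{equation}\label{eq:small}
\sup_{m\in D}\Vert p^m-q\Vert_{L^2(w_\alpha)}+\Vert g-\bar F\Vert_{\cC^1(D)}\le C_\alpha\delta .
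\end{equation}
\end{theorem}

\begin{rem}
Up to the value of the small constant $\gep$, these assumptions are items (1)--(4) of \cite[Hypothesis~2.1]{LP20}, without the bound on second derivatives. The estimate \eqref{eq:small} gives the estimates of \cite[Theorems~2.3 and~2.5]{LP20}. It also shows that a smooth domain on whose boundary $\bar F$ points strictly inwards stays positively invariant for small $\delta$.

We do not treat singular $K$, as in the kinetic model of \cite{LP21}. We do not know whether \eqref{eq:threshold} is optimal when $0<\vartheta<1$.
\end{rem}

\section{Examples}\label{sec:examples}

\subsection{Checking the gap condition}\label{sec:check}
Write $A=DF(X)$. Since $u$ is centered, $\Vert u\pm n\Vert^2=\Vert u\Vert^2+|n|^2$. Hence \eqref{eq:ab} holds with $\Lambda=a=b=L$ when $|DF|\le L$, and \eqref{eq:gap} is then exactly \eqref{eq:threshold}. In general the left-hand side of \eqref{eq:ab} equals
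\begin{equation}\label{eq:split}
\bbE[u\cdot Au]-n\cdot\bbE[A]n+\bbE[u\cdot(A-A^T)n].
\end{equation}
If $M$ bounds $\Vert A\Vert$, we may therefore take $a=\Lambda+1$ and $b=M+M^2$. If $A-A^T$ is constant, the last term vanishes. We may then take $a=\Lambda$, and for $b$ any nonnegative bound on the quadratic form $-\bbE[A]$.

\subsection{Small individual dynamics}
The Stuart-Landau and Cucker-Smale fields of \cite[Section~3]{LP20} satisfy the assumptions of Theorem~\ref{th:small}, as does the FitzHugh-Nagumo field with a damped recovery variable. For small $\delta$, every $\omega$-limit set of \eqref{eq:PDE} is thus a copy of an $\omega$-limit set of $\dot z=\delta g(z)$. When $d=2$, the Poincar\'e-Bendixson theorem therefore holds for all solutions of \eqref{eq:PDE}.

\subsection{The FitzHugh-Nagumo model at fixed parameters}
The excitable system simulated in \cite[Section~3.4.1]{LP20} is
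\begin{equation}\label{eq:FHN}
F(x,y)=\Big(x-\frac{x^3}{3}-y,\ \frac{x+\frac13-y}{10}\Big),\qquad K=\Id,\quad\sigma^2=0.2\,\Id,\quad\delta=0.2 .
\end{equation}
An isolated unit has a single equilibrium, $(-1,-2/3)$, and it is stable.

\begin{theorem}\label{th:FHN}
For \eqref{eq:FHN}, Theorem~\ref{th:main} applies with $D=[-2.6,2.6]\times[-3,3]$, and every solution satisfies $\dist(m_t,D)\to0$. Equation \eqref{eq:PDE} has exactly one stationary solution, which is a source on $\cM$, and at least one non-constant periodic solution. Every solution converges in $W_2$ either to the stationary solution or to the orbit of a non-constant periodic solution.
\end{theorem}

We do not claim that the periodic orbit is unique.

\section{Well-posedness and a priori estimates}\label{sec:apriori}

From now on Hypothesis~\ref{hyp:F} holds. For $v\ge v_0$ we put
\[
\omega=\underline\sigma^2/v,\qquad\lambda_v=k+\omega-\delta a .
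\]
Hypothesis~\ref{hyp:gap} survives when $v$ decreases, and $\lambda_v\to\lambda_+$ as $v\downarrow v_0$. So we may assume $8\gep v<1$ and $\lambda_v>\lambda_-$. In the equality case of Theorem~\ref{th:sharp} we take $v=v_0$, so that $\lambda_v=\lambda_->0$. Note that $\lambda_v\le(1+\vartheta)\rho$.

By \eqref{eq:gauss}, the variables $F(X)$ and $DF(X)$ are bounded in $L^s$ for some $s>4$, uniformly over $X$ with law in $\cG_v$ and mean in a bounded set. The same is true of the average of $DF$ along the segment between two such variables.

\subsection{Diffusions with a prescribed input}
For a deterministic, piecewise continuous input $I$, consider
\begin{equation}\label{eq:forced}
\mathrm dX_t=\big(\delta F(X_t)-KX_t+I_t\big)\dd t+\sqrt2\,\sigma\dd B_t .
\end{equation}
The drift is monotone. So there is a unique global solution, it has a finite second moment if $X_0$ does, and two solutions driven by the same noise satisfy
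\begin{equation}\label{eq:sync}
|X_t-X'_t|\le e^{-\rho(t-s)}|X_s-X'_s|+\int_s^te^{-\rho(t-\tau)}|I_\tau-I'_\tau|\dd\tau .
\end{equation}
Let $P_{s,t}$ be the transition operators and $J_{s,t}$ the Jacobian of the flow. Then $|J_{s,t}|\le e^{-\rho(t-s)}$. For Lipschitz $f\in\cC^1$ we have $\nabla P_{s,t}f(x)=\bbE_{s,x}[J_{s,t}^T\nabla f(X_t)]$, and therefore
\begin{equation}\label{eq:grad}
|\nabla P_{s,t}f|\le e^{-\rho(t-s)}P_{s,t}|\nabla f| .
\end{equation}
The Malliavin derivative of $X_t$ at time $\tau$ is the bounded matrix $\sqrt2J_{\tau,t}\sigma$. The Clark-Ocone formula \cite[Section~1.3]{Nua} thus reads
\begin{equation}\label{eq:CO}
f(X_t)=P_{s,t}f(X_s)+\sqrt2\int_s^t\nabla P_{\tau,t}f(X_\tau)\cdot\sigma\dd B_\tau .
\end{equation}

\begin{lemma}\label{lem:G}
Let $X$ solve \eqref{eq:forced}, and let $s\le t$.
\begin{enumerate}
\item If the law of $X_s$ is in $\cG_v$, so is the law of $X_t$. Moreover, every centered square integrable function $\zeta$ of $X_s$ satisfies
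\begin{equation}\label{eq:corr}
\Vert\bbE[\zeta\,|\,X_t]\Vert\le e^{-\omega(t-s)}\Vert\zeta\Vert .
\end{equation}
\item If $X_s$ is deterministic and $e$ is a unit vector, then
\[
|\Cov(f(X_t),e\cdot X_t)|\le v_0\,\bbE|\nabla f(X_t)| ,
\]
and $e\cdot(X_t-\bbE X_t)$ is dominated by $\mathcal N(0,v_0)$ in the convex order.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:G}]
Put $\chi=e^{-2\rho(t-s)}$. By \eqref{eq:grad}, the martingale term in \eqref{eq:CO} has variance at most $v_0(1-\chi)\bbE|\nabla f(X_t)|^2$, and its bracket is at most $v_0(1-\chi)\Vert\nabla f\Vert_\infty^2$. Apply \eqref{eq:Gv} to $P_{s,t}f$ and use $v\chi+v_0(1-\chi)\le v$. This gives both inequalities \eqref{eq:Gv} at time $t$.

Next, $\phi(\tau)=\Var P_{\tau,t}f(X_\tau)$ satisfies $\phi'=2\bbE|\sigma^T\nabla P_{\tau,t}f(X_\tau)|^2\ge2\omega\phi$, by \eqref{eq:CO} and the Poincar\'e inequality at time $\tau$. Hence $\phi(s)\le e^{-2\omega(t-s)}\Var f(X_t)$. Since $\bbE[\zeta f(X_t)]=\Cov(\zeta,P_{s,t}f(X_s))$, \eqref{eq:corr} follows by duality.

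The covariance bound follows from \eqref{eq:grad}, \eqref{eq:CO} and the It\^o isometry. It extends by truncation to $f=F_i$. Finally, $e\cdot(X_t-\bbE X_t)$ is the terminal value of a continuous martingale with bracket at most $v_0$. Prolong it by an independent Brownian motion until the bracket equals $v_0$. The result is Gaussian, and Jensen's inequality concludes.
\end{proof}

The next lemma lets general initial data enter $\cG_v$. The variance decomposition in its proof is that of \cite{BGMZ,CCN}.

\begin{lemma}\label{lem:mixture}
Let $\sigma$ be invertible and $v>v_0$. There is $r_0>0$ such that, if $X$ solves \eqref{eq:forced}, $t\ge1$ and $|X_0|\le r_0e^{\rho t}$ almost surely, then the law of $X_t$ is in $\cG_v$, and
\begin{equation}\label{eq:smooth}
P_{0,t}|f|(X_0)\le2\Vert f(X_t)\Vert\quad\text{almost surely, for every }f .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:mixture}]
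We use Wang's Harnack inequality, valid for $f\ge0$:
\[
(P_{t-1,t}f(x))^2\le e^{|x-y|^2/(2\underline\sigma^2)}P_{t-1,t}f^2(y).
\]
It follows from the coupling of \cite{ATW}. Add to the process started from $x$ a drift of size $|x-y|$, pointing towards the process started from $y$, until the two meet. By monotonicity they meet within one unit of time. The Girsanov density that removes the drift has second moment at most $e^{|x-y|^2/(2\underline\sigma^2)}$, and the Cauchy-Schwarz inequality concludes.

Let $|x|,|y|\le r_0e^{\rho t}$. By \eqref{eq:sync} on $[0,t-1]$ and Jensen's inequality,
\[
(P_{0,t}f(x))^2\le(1+\eta)P_{0,t}f^2(y),
\]
where $\eta\to0$ as $r_0\to0$. Averaging over $y$ gives \eqref{eq:smooth}. The inequality also says that $P_{0,t}(x,\cdot)$ has a density with respect to $P_{0,t}(y,\cdot)$ whose variance is at most $\eta$. Hence
\[
|P_{0,t}f(x)-P_{0,t}f(y)|^2\le\eta\Var(f(X_t)\,|\,X_0=y),
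\]
and therefore
\[
\Var f(X_t)\le(1+\eta)\,\bbE\Var(f(X_t)\,|\,X_0)\le(1+\eta)v_0\,\bbE|\nabla f(X_t)|^2 .
\]
By \eqref{eq:grad}, the variable $P_{0,t}f(X_0)$ lies in an interval of length $2r_0\Vert\nabla f\Vert_\infty$. Hoeffding's lemma then gives the second inequality in \eqref{eq:Gv} with constant $v_0+r_0^2$. It remains to take $r_0$ small.
\end{proof}

\subsection{Modification of the dynamics}\label{sec:modif}
Let $U=D_{2r}$. We work with
\begin{equation}\label{eq:mod}
\mathrm dX_t=\big(\delta F(X_t)+h(m_t)-K(X_t-m_t)\big)\dd t+\sqrt2\,\sigma\dd B_t,\qquad m_t=\bbE X_t .
\end{equation}
If $D=\bbR^d$ we take $h=0$. Otherwise $h=c_h\nabla H$, where $H$ is the convolution of $\dist(\cdot,D_{3r/2})^2$ with a mollifier supported in the ball of radius $r/4$. Then $h$ is smooth and Lipschitz, $Dh\ge0$, and $h=0$ on $D_r$.

Equation \eqref{eq:mod} is \eqref{eq:forced} with $I_t=Km_t+h(m_t)$. By \eqref{eq:sync}, Picard iteration on the path $m$ shows that \eqref{eq:MV} and \eqref{eq:mod} are well posed. It also shows that $X_0\mapsto X_t$ is Lipschitz in $L^1$ and in $L^2$, with constant $e^{Ct}$. By Lemma~\ref{lem:G}, both flows preserve $\cG_v$, and in $\cG_v$ the mean of \eqref{eq:mod} satisfies $\dot m=\delta\bbE F(X)+h(m)$.

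Let $m\in\partial U$ and let $\pi m$ be its projection on $D$. By convexity, $\nabla H(m)\cdot(m-\pi m)\ge H(m)$, which is bounded below by a positive constant. We take $c_h$ so large that $\dist(m_t,D)$ has a positive derivative whenever the law is in $\cG_v$ and $m_t\in\partial U$. For solutions of \eqref{eq:mod} in $\cG_v$ we then have
\begin{equation}\label{eq:outflow}
m_T\in U\quad\Longrightarrow\quad m_t\in U\ \text{ for all }t\le T .
\end{equation}

\subsection{The linearized equation and the cone inequality}
Along a solution of \eqref{eq:mod}, put $A_t=DF(X_t)$ and consider
\begin{equation}\label{eq:lin}
\dot\xi_t=(\delta A_t-K)\xi_t+(K+Dh(m_t))\,n_t,\qquad n_t=\bbE\xi_t .
\end{equation}
Here $(X_0,\xi_0)$ is independent of $B$ and $\xi_0\in L^4$. The propagators of $\delta A-K$ are bounded by $1$. Variation of constants therefore turns \eqref{eq:lin} into a linear Volterra equation for $n$ with a bounded kernel, and gives $\sup_{t\le T}|\xi_t|\le|\xi_0|+C_T\bbE|\xi_0|$.

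If $X_0$ depends on parameters in a $\cC^1$ way in $L^4$, so does $X_t$, and the derivatives solve \eqref{eq:lin}. Indeed, difference quotients solve \eqref{eq:lin} with $A$ and $Dh$ averaged along segments. The corresponding propagators are bounded by $1$ and converge in probability. We can thus pass to the limit, first in the Volterra equation and then in the formula for $\xi$. The same argument gives the continuity of the derivatives.

The quantity that we follow is
\[
u_t=\bbE[\xi_t\,|\,X_t]-n_t .
\]

\begin{proposition}\label{prop:cone}
Let $X$ solve \eqref{eq:mod} with law in $\cG_v$ and $m_T\in U$, and let $\lambda\in[\lambda_-,\lambda_v]$. For $0\le t\le T$,
\begin{equation}\label{eq:cone}
e^{2\lambda T}\Vert u_T\Vert^2+|n_0|^2+c\,e^{2\lambda t}|n_t|^2\le\Vert u_0\Vert^2+(1+c)\,e^{2\lambda T}|n_T|^2
\end{equation}
holds with $c=0$. If $\lambda_-<\lambda<\lambda_v$, it also holds with some $c>0$ independent of $T$, $X$ and $\xi$.
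\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:cone}]
Put $\eta=\xi-n$. Since $A_t$ is a function of $X_t$,
\begin{equation}\label{eq:neta}
\dot n=\delta\bbE[A(n+u)]+Dh(m)n,\qquad\dot\eta=\delta(A\xi-\bbE[A\xi])-K\eta .
\end{equation}
The moment bounds on $A$ and $\xi$ show that $\eta$ is $\cC^1$ in $L^2$. So $\eta_{t+\tau}=\eta_t+\tau\dot\eta_t+o(\tau)$ in $L^2$. The variable $\eta_t+\tau\dot\eta_t$ is centered and known at time $t$. By the Markov property, we may condition it on $X_t$ before conditioning it on $X_{t+\tau}$. Then \eqref{eq:corr} gives
\[
\Vert u_{t+\tau}\Vert\le e^{-\omega\tau}\big\Vert u_t+\tau\,\bbE[\dot\eta_t\,|\,X_t]\big\Vert+o(\tau).
\]
Writing $\partial^+$ for the upper right derivative, we obtain
\begin{equation}\label{eq:u}
\tfrac12\partial^+\Vert u\Vert^2\le-(k+\omega)\Vert u\Vert^2+\delta\,\bbE[u\cdot A(n+u)] .
\end{equation}
By approximation, \eqref{eq:ab} holds for $u\in L^4$, and it applies on $[0,T]$ by \eqref{eq:outflow}. Let $V=\Vert u\Vert^2-|n|^2$ and $\kappa=\min(\lambda-\lambda_-,\lambda_v-\lambda)$. As $Dh\ge0$, we get $\frac12\partial^+V\le-\lambda_v\Vert u\Vert^2+\lambda_-|n|^2$, and hence
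\begin{equation}\label{eq:V}
\partial^+V+2\lambda V\le-2\kappa(\Vert u\Vert^2+|n|^2).
\end{equation}

We may integrate this inequality. Indeed, $\Vert u_t\Vert^2$ is the supremum of $2\bbE[\eta_t\cdot f(X_t)]-\Vert f(X_t)\Vert^2$ over bounded continuous $f$. It is therefore lower semicontinuous in $t$, and right-continuous by \eqref{eq:u}. A lower semicontinuous function $\Phi$ with $\partial^+\Phi\le0$ everywhere is non-increasing: for $\epsilon>0$, the largest $t\le T$ with $\Phi(t)\le\Phi(0)+\epsilon t$ must be $T$. Thus
\[
e^{2\lambda T}V_T+2\kappa S\le V_0,\qquad S:=\int_0^Te^{2\lambda s}(\Vert u_s\Vert^2+|n_s|^2)\dd s .
\]
This gives \eqref{eq:cone} with $c=0$. By \eqref{eq:neta} we have $|\dot n|\le C(|n|+\Vert u\Vert)$, so $e^{2\lambda t}|n_t|^2\le e^{2\lambda T}|n_T|^2+C'S$. Hence \eqref{eq:cone} holds with $c=2\kappa/C'$.
\end{proof}

In particular, if $\xi_0$ is deterministic, then $\Vert u_t\Vert\le|n_t|$ for all $t\le T$, and $|n_0|\le e^{\lambda T}|n_T|$.

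\section{Construction and attractivity of the manifold}\label{sec:manifold}

\subsection{A boundary value problem}
An \emph{arc} is a $\cC^1$ map $\theta\mapsto X^\theta$ from $[0,1]$ to $L^4$ whose values have their laws in $\cG_v$. Its \emph{length} is $\int_0^1\Vert u^\theta\Vert\dd\theta$, where
\[
u^\theta=\bbE[\partial_\theta X^\theta\,|\,X^\theta]-\bbE\,\partial_\theta X^\theta .
\]
We say that the arc joins the centered versions of the laws of $X^0$ and $X^1$. For centered $p,p'\in\cG_v$, let $\sd(p,p')$ be the infimum of the total lengths of finite chains of arcs joining $p$ to $p'$. Then
\begin{equation}\label{eq:dW}
W_2(p,p')\le\sd(p,p')\le2\sqrt{dv}.
\end{equation}
For the upper bound, use the arcs $\theta\mapsto\theta Y$ with $Y$ centered. For the lower bound, note that the centered laws along an arc solve the continuity equation with velocity $u^\theta$. The $W_2$-length of such a curve is at most the integral of the $L^2$ norm of its velocity \cite[Theorem~8.3.1]{AGS}.

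\begin{lemma}\label{lem:BVP}
Let $p\in\cG_v$ be centered, $T\ge0$ and $m\in U$. There is exactly one solution of \eqref{eq:mod} with centered version $p_0=p$ and with $m_T=m$.

Let $(m_t,p_t)$ and $(m'_t,p'_t)$ describe two solutions of \eqref{eq:mod} in $\cG_v$, with $m_T,m'_T\in U$. For $\lambda\in[\lambda_-,\lambda_v]$,
\begin{equation}\label{eq:B1}
\sd(p_T,p'_T)\le e^{-\lambda T}\sd(p_0,p'_0)+|m_T-m'_T| .
\end{equation}
If $\lambda_-<\lambda<\lambda_v$, then for $0\le t\le T$,
\begin{equation}\label{eq:B2}
|m_t-m'_t|\le C\big(e^{-\lambda t}\sd(p_0,p'_0)+e^{\lambda(T-t)}|m_T-m'_T|\big).
\end{equation}
If moreover $m_T=m'_T$, then, with $c>0$ as in Proposition~\ref{prop:cone},
\begin{equation}\label{eq:B3}
e^{2\lambda T}\sd(p_T,p'_T)^2+(1+c)|m_0-m'_0|^2\le\sd(p_0,p'_0)^2 .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:BVP}]
Fix $p$. The map $m_0\mapsto m_t$ is $\cC^1$, and its Jacobian is invertible wherever $m_t\in U$, because $|n_0|\le e^{\lambda t}|n_t|$. The set of pairs $(t,m_0)\in[0,T]\times\bbR^d$ with $m_t=m$ is compact. This follows from \eqref{eq:outflow} if $D$ is compact, and from $|\dot m_t|\le C(1+|m_t|)$ otherwise. By the implicit function theorem, the number of such $m_0$ is locally constant in $t$. It equals $1$ at $t=0$, which proves the first claim.

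Take a chain of arcs $Y^\theta$ of centered variables from $p_0$ to $p'_0$. Let the terminal mean run at the same time along the segment from $m_T$ to $m'_T$, which lies in $U$. By the implicit function theorem, the corresponding initial mean $m_0^\theta$ is $\cC^1$ on each arc. The flow maps the arcs $m_0^\theta+Y^\theta$ to arcs, whose tangents solve \eqref{eq:lin}. By \eqref{eq:cone},
\[
\Vert u_T\Vert\le e^{-\lambda T}\Vert u_0\Vert+|n_T|,\qquad|n_t|\le C\big(e^{-\lambda t}\Vert u_0\Vert+e^{\lambda(T-t)}|n_T|\big),
\]
the second bound requiring $c>0$. Integrating in $\theta$ gives \eqref{eq:B1} and \eqref{eq:B2}. If $n_T=0$, then \eqref{eq:cone} with $t=0$ gives
\[
\big(e^{2\lambda T}\Vert u_T\Vert^2+(1+c)|n_0|^2\big)^{1/2}\le\Vert u_0\Vert .
\]
Integrating, and using the triangle inequality in $\bbR^2$, gives \eqref{eq:B3}.
\end{proof}

\subsection{Existence and invariance}\label{sec:existence}
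Fix a positive $\lambda\in[\lambda_-,\lambda_v]$. For $m\in U$, consider the solution of \eqref{eq:mod} that starts from a point mass and has mean $m$ at time $T$. Let $\mu^m_T\in\cG_{v_0}$ be its law at time $T$, and $\Psi_T(m)$ the centered version of this law. These objects do not depend on $v$. By \eqref{eq:B1} and \eqref{eq:dW},
\begin{equation}\label{eq:Psi}
\sd(\Psi_T(m),\Psi_T(m'))\le|m-m'|,\qquad\sd(p_T,\Psi_T(m_T))\le Ce^{-\lambda T},
\end{equation}
the second bound holding for every solution in $\cG_v$ with $m_T\in U$. Apply it to the last $T$ units of time of the solution defining $\Psi_{T'}(m)$, where $T'>T$. This shows that $\Psi_T(m)$ is Cauchy for $W_2$, uniformly in $m$. Call its limit $p^m$, and let $\mu^m$ be the translate of $p^m$ with mean $m$. Then $W_2(p^m,p^{m'})\le|m-m'|$, and
\begin{equation}\label{eq:attrG}
W_2(p_T,p^{m_T})\le Ce^{-\lambda T}\quad\text{for every solution of \eqref{eq:mod} in $\cG_v$ with }m_T\in U .
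\end{equation}
By the moment bounds on $DF$, the function $g(m)=\int F\dd\mu^m$ is Lipschitz on $U$, and it is the uniform limit of $g_T(m)=\int F\dd\mu_T^m$.

The flow \eqref{eq:mod} over a time $t$ maps $\mu^m_T$ to a measure $\mu^{m'}_{T+t}$, as long as the mean stays in $U$. Let $T\to\infty$ and use the continuity of the flow. We find that the solution started from $\mu^m$ equals $\mu^{z_t}$ while its mean $z_t$ is in $U$, and that
\begin{equation}\label{eq:ODE}
\dot z=\delta g(z)+h(z).
\end{equation}
Solutions of \eqref{eq:ODE} are unique and, as in \eqref{eq:outflow}, they remain in $U$ backwards in time. Since $h=0$ on $D_r$, this proves Theorem~\ref{th:main}(2).

Let $\mu_t$ be as in Theorem~\ref{th:main}(3). Compare it with the solution of \eqref{eq:forced} with input $Km_t$, started from the point $m_s$ at a time $s\to-\infty$. By \eqref{eq:sync}, $\mu_t$ is a limit of elements of $\cG_{v_0}$, so it belongs to $\cG_{v_0}$. Now \eqref{eq:attrG} with $T\to\infty$ gives $\mu_t=\mu^{m_t}$.

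So far we have only used the case $c=0$ of Proposition~\ref{prop:cone}. This allows us to settle the equality case of Theorem~\ref{th:sharp}(1). By \eqref{eq:sync}, $\mu_s$ is within $e^{-\rho s}\Vert X_0-m_0\Vert$ of $\cG_{v_0}$. By \eqref{eq:attrG} and the Lipschitz continuity of the flow,
\[
W_2(\mu_{s+T},\mu^{m_{s+T}})\le Ce^{-\lambda T}+Ce^{CT-\rho s}\Vert X_0-m_0\Vert .
\]
Taking for $T$ a small multiple of $s$ gives \eqref{eq:endpoint}.

\subsection{Attraction of arbitrary solutions}\label{sec:attraction}
We prove Theorem~\ref{th:main}(4). We may assume $\gamma>\lambda_-$. Choose $v>v_0$ and $\lambda$ with $\gamma<\lambda<\lambda_v$, so that $\lambda<2\rho$. Suppose first that $\sigma$ is invertible.

\smallskip
\emph{Step 1: truncation.} Let $X$ be the given solution of \eqref{eq:MV}. For $s\ge1$ put $\zeta_s=X_0\mathbf 1_{\{|X_0|\le r_0e^{\rho s}\}}$. Let $Z^s$ solve \eqref{eq:forced} with input $Km_t$ and initial value $\zeta_s$. By Lemma~\ref{lem:mixture}, the law of $Z^s_s$ is in $\cG_v$. Denote its mean by $\bar m_s$ and its centered version by $\bar p_s$. Since $X_0\in L^2$, we have $\bbE|X_0-\zeta_s|\le Ce^{-\rho s}$. By \eqref{eq:sync},
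\begin{equation}\label{eq:trunc}
\bbE|X_s-Z^s_s|\le Ce^{-2\rho s},\qquad\Vert X_s-Z^s_s\Vert\le Ce^{-\rho s}.
\end{equation}
If $X_0\in L^4$, the second bound improves to $Ce^{-2\rho s}$.

\smallskip
\emph{Step 2: the truncated laws almost form a trajectory.} Fix $T\ge1$. Let $\tilde X$ solve \eqref{eq:MV} on $[s,s+T]$ with $\tilde X_s=Z^s_s$, and denote its mean and centered law by $(\tilde m_t,\tilde p_t)$. By \eqref{eq:trunc} and $L^1$-Lipschitz continuity, $|\tilde m_t-m_t|\le C_Te^{-2\rho s}$ on $[s,s+T]$. For large $s$ this keeps $\tilde m_t$ in $D_r$, so $\tilde X$ also solves \eqref{eq:mod}. We claim that
\begin{equation}\label{eq:pseudo}
|\tilde m_{s+T}-\bar m_{s+T}|+\sd(\tilde p_{s+T},\bar p_{s+T})\le C_Te^{-2\rho s}.
\end{equation}
Both $\tilde X_{s+T}$ and $Z^{s+T}_{s+T}$ are values at time $s+T$ of solutions of \eqref{eq:forced} started at time $0$. Their initial values are $\zeta_s$ and $\zeta_{s+T}$. Their inputs agree on $[0,s]$ and differ by at most $C_Te^{-2\rho s}$ afterwards. Interpolate the initial values and the inputs linearly, and call $X^\theta$ the value at time $s+T$. By Lemma~\ref{lem:mixture} this is an arc. By \eqref{eq:sync},
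\[
|\partial_\theta X^\theta|\le\Omega:=e^{-\rho(s+T)}|\zeta_{s+T}-\zeta_s|+C_Te^{-2\rho s}.
\]
The variable $\Omega$ is a function of $X_0$, and $\bbE\Omega\le C_Te^{-2\rho s}$. Conditioning on $X_0$ and using \eqref{eq:smooth}, we get
\[
\big|\bbE[\partial_\theta X^\theta\cdot f(X^\theta)]\big|\le2\,\bbE[\Omega]\,\Vert f(X^\theta)\Vert\quad\text{for every }f .
\]
Thus $\Vert\bbE[\partial_\theta X^\theta\,|\,X^\theta]\Vert\le2\bbE\Omega$, and \eqref{eq:pseudo} follows.

\smallskip
\emph{Step 3: contraction towards the manifold.} For large $s$ put $E_s=\sd(\bar p_s,\Psi_s(\bar m_s))$, a bounded quantity. Consider the solution that defines $\Psi_{s+T}(\tilde m_{s+T})$. At time $s$ it has some mean $m'\in U$, and its centered law is $\Psi_s(m')$. Compare it with $\tilde X$ on $[s,s+T]$. By \eqref{eq:B3} and \eqref{eq:Psi},
\[
e^{2\lambda T}\sd\big(\tilde p_{s+T},\Psi_{s+T}(\tilde m_{s+T})\big)^2\le(E_s+|\bar m_s-m'|)^2-(1+c)|\bar m_s-m'|^2\le(1+c^{-1})E_s^2 .
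\]
Together with \eqref{eq:pseudo} and \eqref{eq:Psi}, this gives
\[
E_{s+T}\le(1+c^{-1})^{1/2}e^{-\lambda T}E_s+C_Te^{-2\rho s}.
\]
Fix $T$ so that the first coefficient is smaller than $e^{-\gamma T}$. Then $E_s\le Ce^{-\gamma s}$. By \eqref{eq:dW}, \eqref{eq:attrG} and \eqref{eq:trunc}, all the bounds of Theorem~\ref{th:main}(4) hold with $\mu^{m_t}$ in place of $\mu^{z_t}$.

If $\sigma$ is singular, then $\lambda<\rho$ and we simply take $\zeta_s=0$. Lemma~\ref{lem:G} replaces Lemma~\ref{lem:mixture}, and $\Omega$ is deterministic. The three steps hold with $e^{-\rho s}$ in place of $e^{-2\rho s}$, which gives the same conclusion.

\smallskip
\emph{Step 4: asymptotic phase.} Fix $\lambda'\in(\lambda_-,\gamma)$. Apply \eqref{eq:B2} to two trajectories on the manifold, and send the initial time to $-\infty$. Two solutions of \eqref{eq:ODE} in $U$ thus satisfy
\[
|z_t-z'_t|\le Ce^{\lambda'(N-t)}|z_N-z'_N|,\qquad t\le N .
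\]
For a large integer $N$, let $z^N$ solve \eqref{eq:ODE} with $z^N_N=m_N$. By Step~3 and $L^1$-Lipschitz continuity, $|z^N_t-m_t|\le Ce^{-\gamma N}$ on $[N,N+1]$. Hence
\[
|z^{N+1}_t-z^N_t|\le Ce^{\lambda'(N-t)}e^{-\gamma N},\qquad t\le N+1 .
\]
Summing over $N\ge\lfloor t\rfloor$, we see that $z^N$ converges to a solution $z$ with $|z_t-m_t|\le Ce^{-\gamma t}$. For large $t$ it lies in $D_r$, where $h=0$. Since $W_2(\mu^{m_t},\mu^{z_t})\le2|m_t-z_t|$, Theorem~\ref{th:main}(4) is proved.

\section{$\cC^1$-regularity and approximate phase dynamics}\label{sec:C1}

\subsection{Differentiability of the reduced field}
Let $\mu\in\cG_v$ be such that the solution of \eqref{eq:mod} started from $\mu$ has $m_T\in U$. For $e\in\bbR^d$ there is a unique solution of \eqref{eq:lin} with $\xi_0$ deterministic and $n_T=e$. Define a matrix by
\[
\mathbf L_T(\mu)e=\bbE[A_T\xi_T]=\bbE[A_T(e+u_T)].
\]
For fixed $T$ it depends continuously on $\mu$ for $W_2$, by the argument following \eqref{eq:lin}. The function $g_S$ is $\cC^1$, and $Dg_S(m)$ is $\mathbf L_S$ evaluated at the initial point mass of the solution defining $\mu_S^m$.

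Let $T<S$, and let $\nu$ be the law of that solution at time $S-T$. Fix $\lambda_-<\lambda_1<\lambda_2<\lambda_v$. On $[S-T,S]$, subtract the solutions of \eqref{eq:lin} that define $Dg_S(m)e$ and $\mathbf L_T(\nu)e$. The difference has $n_S=0$. Its $u$-component at time $S-T$ is that of the first solution, whose norm is at most $Ce^{\lambda_1T}|e|$ by \eqref{eq:cone}. Applying \eqref{eq:cone} to the difference with $\lambda=\lambda_2$, we get
\[
|Dg_S(m)-\mathbf L_T(\nu)|\le Ce^{-(\lambda_2-\lambda_1)T}.
\]
Let $S\to\infty$, and let $m$ converge to some $m_*\in U$. Since $g_S\to g$ uniformly, $\nu$ converges to $\mu^{z_{-T}}$, where $z$ solves \eqref{eq:ODE} with $z_0=m_*$. As $T$ is arbitrary, $Dg_S(m)$ has a limit that depends only on $m_*$. So $Dg_S$ converges locally uniformly, $g$ is $\cC^1$, and
\begin{equation}\label{eq:Dg}
Dg(m_*)=\lim_{T\to\infty}\mathbf L_T(\mu^{z_{-T}}).
\end{equation}
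This completes the proof of Theorem~\ref{th:main} and, by Section~\ref{sec:check}, that of Theorem~\ref{th:sharp}(1).

\subsection{Proof of Theorem~\ref{th:small}}
Fix $v$ with $\bar\sigma^2/k<v<1/(8\gep)$, and take $\delta$ so small that $v_0<v$. The constants below do not depend on $\delta$.

\smallskip
\emph{Step 1: the mean is absorbed.} By \eqref{eq:dissip}, for each $C_0$ we have $F\cdot Qx+C_0|DF|\le C-c'|x|^2$ with $c'>0$. Let $Z$ solve \eqref{eq:forced} from a point, and put $z_t=\bbE Z_t$. Lemma~\ref{lem:G}(2) gives
\begin{equation}\label{eq:inward}
Qz_t\cdot\bbE F(Z_t)=\bbE[F(Z_t)\cdot QZ_t]-\sum_i\Cov\big(F_i(Z_t),(QZ_t)_i\big)\le C-c'|z_t|^2 .
\end{equation}
Given a solution $X$ of \eqref{eq:MV}, take $Z_0=0$ and the input $Km_t$. Then $|m_t-z_t|\le e^{-\rho t}\bbE|X_0|$ and $\dot z=\delta\bbE F(Z)+K(m-z)$. Hence $\limsup m_t\cdot Qm_t\le R_0^2$, with $R_0$ independent of $\delta$ and of $X$. We take $R>R_0$ so large that the right-hand side of \eqref{eq:inward} is negative on $\partial D$.

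Let $r=1$, and let $M$ bound $\Vert DF(X)\Vert$ for laws in $\cG_v$ with mean in $U$. By Section~\ref{sec:check}, Hypothesis~\ref{hyp:gap} holds for small $\delta$ with $a=\Lambda+1$ and $b=M+M^2$. We can choose $h$ independently of $\delta$. The bound \eqref{eq:inward} passes to the limits $\mu^m$, so $D$ is positively invariant.

\smallskip
\emph{Step 2: an entropy bound.} Consider the solution of \eqref{eq:mod} with $p_0=q\in\cG_v$ and $m_T=m\in D$, where $T\ge1$. By \eqref{eq:attrG}, $p_T\to p^m$. The centered process satisfies
\[
\mathrm dY=(-KY+b_t)\dd t+\sqrt2\sigma\dd B,\qquad b_t=\delta(F(X_t)-\bbE F(X_t)),
\]
with $\Vert b_t\Vert\le C\delta$. Define the adapted process
\[
\beta_t=\mathbf 1_{\{t\ge T-1\}}(\sqrt2\sigma)^{-1}\Big(b_t+\int_0^{T-1}e^{-K(t-s)}b_s\dd s\Big).
\]
Then $Y_T=e^{-KT}Y_0+\sqrt2\int_0^Te^{-K(T-t)}\sigma(\mathrm dB_t+\beta_t\dd t)$, and with $\beta=0$ this variable would have law $q$. The relative entropy of the law of $B+\int\beta$ with respect to Wiener measure is at most $\frac12\bbE\int|\beta|^2$; see \cite{Leh}. Relative entropy decreases under measurable maps, is lower semicontinuous, and dominates the squared Hellinger distance. Therefore
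\begin{equation}\label{eq:Hell}
\int(\sqrt{p^m}-\sqrt q)^2\le C\delta^2 .
\end{equation}

\smallskip
\emph{Step 3: the weighted norm.} Let $0<\alpha<\alpha'<1$. The solution of Step~2 has a bounded input $I_t$. Its Fokker-Planck operator maps $1/w_{\alpha'}$ to $1/w_{\alpha'}$ multiplied by
\[
-\alpha'(1-\alpha')|\sigma^{-1}Kx|^2+(1-\alpha')\operatorname{Tr}K+\alpha'I_t\cdot Qx+\delta(\alpha'F\cdot Qx-\nabla\cdot F).
\]
By \eqref{eq:dissip}, this is negative for $|x|\ge R_1$, for some $R_1$. On $\{|x|\le R_1+1\}$ the densities of $X_t$ are bounded uniformly in $t$, $T$ and $m$. This is the local boundedness theorem for uniformly parabolic equations in divergence form \cite{AS}, since the mass is one, the initial density is bounded and the drift is locally bounded. The initial density is also at most $C/w_{\alpha'}$.

Apply the maximum principle on $\{R_1<|x|<N\}$ to the density of the process killed at $|x|=N$, and let $N\to\infty$. The density of $X_T$ is thus at most $C/w_{\alpha'}$, and so is the density of the limit $\mu^m$. Consequently $(p^m+q)w_\alpha\le C$. Since $(p^m-q)^2\le2(p^m+q)(\sqrt{p^m}-\sqrt q)^2$, the first half of \eqref{eq:small} follows from \eqref{eq:Hell}.

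\smallskip
\emph{Step 4: the reduced field.} By \eqref{eq:Hell} and the Cauchy-Schwarz inequality,
\[
|g(m)-\bar F(m)|+\Big|\int DF\dd\mu^m-D\bar F(m)\Big|\le C\delta .
\]
In the definition of $\mathbf L_T$ we have $\Vert u_t\Vert\le|n_t|$. By \eqref{eq:neta} and $Dh\ge0$, this gives $|n_t|\le e^{2\delta M(T-t)}|e|$. Again by \eqref{eq:neta},
\[
\tfrac12\tfrac{\mathrm d}{\mathrm dt}\Vert\eta\Vert^2\le-\rho\Vert\eta\Vert^2+\delta M|n|\,\Vert\eta\Vert,\qquad\eta_0=0 .
\]
Thus $\Vert u_T\Vert\le\Vert\eta_T\Vert\le\delta M|e|/(\rho-2\delta M)$. By \eqref{eq:Dg}, $|Dg(m)-\int DF\dd\mu^m|\le C\delta$. This proves Theorem~\ref{th:small}.

\section{Optimality of the constants}\label{sec:counter}

We prove Theorem~\ref{th:sharp}(2). Replacing $F$ by $\delta F$, we may assume $\delta=1$. The idea is that the mean of one coordinate relaxes at a rate $\ell$, while the shape of the law remembers the past at a slower rate $\gamma$. A weak negative feedback from the shape then makes the mean overshoot.

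\subsection{The two models}
Put $j=2$ in the isotropic case and $j=1$ in the degenerate case. The assumption on $L$ allows us to choose $\ell<\min(L,k)$ such that
\[
\beta:=k-\ell>0,\qquad\gamma:=j\beta<\ell .
\]
Fix smooth Lipschitz functions $f,\varphi,\psi,\chi$ on $\bbR$ as follows:
\begin{itemize}
\item $|f'|\le\ell$, $f(z)=-\ell z$ for $z\le1$, and $f(5)>0$;
\item $0\le\varphi\le1$, $\varphi=0$ on $(-\infty,0]$, and $\varphi=1$ on $[1,\infty)$;
\item $\psi$ is odd, nonzero and supported in $[-1,1]$, with $|\psi|\le1$ and $x\psi(x)\ge0$;
\item $\chi$ is odd, with $|\chi|\le2$ and $\chi(x)=x$ on $[-1,1]$.
\end{itemize}
In both models $K$ is diagonal. Its entry on the coordinate $z$ is a large number $\kappa$, and its other entries equal $k$. The number $\epsilon>0$ is small and is fixed before $\kappa$.

\smallskip
\emph{Isotropic model.} The state is $(x,z)\in\bbR^2$, $\sigma=\Id$, and
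\[
F(x,z)=\big(\ell x+\epsilon\varphi(z)\psi(x),\ f(z)+\epsilon(\cos x-e^{-1/(2\beta)})\big).
\]
We start from $x_0\sim\mathcal N(0,1/\beta)$ and a deterministic $z_0$.

\smallskip
\emph{Degenerate model.} Take distinct numbers $\epsilon_i\in(\epsilon/2,\epsilon)$, $i\ge1$. The functions $e^{-(k+\epsilon_i)t}$ span a dense subspace of $L^2(0,\infty)$, because a Laplace transform that vanishes on a set with an interior accumulation point is zero. For a large integer $n$, choose $G(t)=\sum_{i\le N}c_ie^{-(k+\epsilon_i)t}$ of norm $1$ and within $1/n$ of $n^{-1/2}\mathbf 1_{[0,n]}$. The state is $(x,z,W_1,\dots,W_N)$. Put $\varsigma=(\sum c_i^2)^{1/2}$, $w=\sum c_iW_i/(\sqrt2\varsigma)$, and
\[
F=\big(\ell x+\epsilon\varphi(z)\sin w,\ f(z)-\epsilon\chi(x)\sin w,\ -\epsilon_1W_1,\dots,-\epsilon_NW_N\big).
\]
The only noise is one term $\sqrt2\varsigma\dd B^1$, common to all the $W_i$. We start from $x_0=0$, a deterministic $z_0$, and the centered stationary law of $W$. Then $|x_t|\le\epsilon/\beta\le1$, and $w_t=\int_{-\infty}^tG(t-s)\dd B^1_s$ is a stationary Gaussian process of variance $1$. Its covariance function tends to $1$ locally uniformly as $n\to\infty$.

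\subsection{A bounded solution defined for all times}
In both models $|DF|\le\ell+C\epsilon<\min(L,k)$, with $C$ independent of $n$. The law is invariant under the change of sign of all coordinates except $z$. So the only nonzero component of the mean is $y_t=\bbE z_t$. It\^o's formula gives $\Var z_t\le C/\kappa$, whence
\[
|\dot y-f(y)|\le2\epsilon+C\kappa^{-1/2}.
\]
Thus $\dot y<0$ when $y=1$, and $\dot y>0$ when $y=5$. For each $T>0$, continuity provides $z_0\in(1,5)$ with $y_T=1$, and then $y\in[1,5]$ on $[0,T]$. The centered laws stay in some $\cG_v$ by Lemma~\ref{lem:G}, so they are relatively compact. Shift time by $T$ and let $T\to\infty$ along a subsequence. We obtain a solution on $\bbR$, with bounded second moment, such that
\[
y_t\in[1,5]\ \text{ for }t\le0,\qquad y_0=1,\qquad y_t\le1\ \text{ for }t\ge0 .
\]

We claim that, for some $c_1>0$ independent of $\kappa$ and $n$,
\begin{equation}\label{eq:memory}
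|\dot y_t-f(y_t)+\Delta_t|\le\eta,\qquad c_1J_t\le\Delta_t\le J_t:=\int_{-\infty}^te^{-\gamma(t-s)}\varphi(y_s)\dd s,
\end{equation}
where $\eta\to0$ as $\kappa,n\to\infty$. The bound on $\Var z_t$ allows us to replace $f(z_t)$ and $\varphi(z_s)$ by $f(y_t)$ and $\varphi(y_s)$, with errors $O(\kappa^{-1/2})$.

In the isotropic model, the Ornstein-Uhlenbeck semigroup with drift $-\beta x$ maps $\cos x$ at time $\tau$ to $c_\tau\cos(e^{-\beta\tau}x)$, where $c_\tau$ decreases from $1$ to $e^{-1/(2\beta)}$. Duhamel's formula gives, with $\tau=t-s$,
\[
\bbE\cos x_t-e^{-1/(2\beta)}=-\epsilon\int_{-\infty}^tc_\tau e^{-\beta\tau}\,\bbE\big[\varphi(z_s)\psi(x_s)\sin(e^{-\beta\tau}x_s)\big]\dd s .
\]
The product $\psi(x)\sin(e^{-\beta\tau}x)$ lies between $\frac12e^{-\beta\tau}x\psi(x)$ and $e^{-\beta\tau}x\psi(x)$. Moreover $x_s$ can be coupled to a variable with law $\mathcal N(0,1/\beta)$ within distance $\epsilon/\beta$. So $\bbE[x_s\psi(x_s)]$ is bounded below by a positive constant when $\epsilon$ is small. This gives \eqref{eq:memory} with $\gamma=2\beta$.

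In the degenerate model,
\[
\bbE[\chi(x_t)\sin w_t]=\epsilon\int_{-\infty}^te^{-\beta(t-s)}\,\bbE[\varphi(z_s)\sin w_s\sin w_t]\dd s,
\]
and $\bbE[\sin w_s\sin w_t]=e^{-1}\sinh\Cov(w_s,w_t)$. This gives \eqref{eq:memory} with $\gamma=\beta$ and $\Delta_t=\epsilon^2e^{-1}\sinh(1)J_t$.

\subsection{The overshoot}
For $t\ge0$ we have $f(y_t)=-\ell y_t$ and $J_t\ge e^{-\gamma t}/\gamma$. By \eqref{eq:memory},
\[
y_t\le e^{-\ell t}-\frac{c_1}{\gamma(\ell-\gamma)}\big(e^{-\gamma t}-e^{-\ell t}\big)+\frac\eta\ell .
\]
Since $\gamma<\ell$, there are $t_1,c_2>0$, independent of $\eta$, such that $y_{t_1}\le-c_2$ for all small $\eta$. Fix $\kappa$ and $n$ so that this holds and $\eta<\ell c_2$.

If $y_t\le-c_2$ for all $t\ge t_1$, then $J_t\to0$ and $\liminf\dot y_t\ge\ell c_2-\eta>0$, which is absurd. So $y$ later returns above $-c_2$. By Sard's theorem, $y$ has regular values arbitrarily close to $-c_2$ from above. Such a value is crossed with $\dot y<0$ before $t_1$, and with $\dot y>0$ after $t_1$. This proves Theorem~\ref{th:sharp}(2).

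\appendix
\section{Proof of Theorem~\ref{th:FHN}}\label{app:FHN}

\emph{Step 1: the gap condition.} We have
\[
DF=\begin{pmatrix}1-x^2&-1\\0.1&-0.1\end{pmatrix}.
\]
The eigenvalues of its symmetric part are at most $0.45+\sqrt{0.505}<1.17$. So we take $\Lambda=1.17$, $\rho=0.766$, $v=0.262>v_0$ and $r=0.005$. The antisymmetric part of $DF$ is constant. For laws in $\cG_v$ with mean in $D_{2r}$ we have $\bbE x^2\le2.61^2+0.262<7.1$. By \eqref{eq:split} we may take $a=\Lambda$ and $b=6.6$. Then $\lambda_-=1.32<1.532=\lambda_+$.

\smallskip
\emph{Step 2: absorption.} Write $\tilde x,\tilde y$ for the centered coordinates, and $s_i=\bbE\tilde x^i$. For solutions of \eqref{eq:forced} started from a point, and hence on $\cM$, the convex ordering of Lemma~\ref{lem:G}(2) gives
\begin{equation}\label{eq:moments}
s_2\le0.262,\qquad|s_3|\le0.22,\qquad s_4\le0.206,\qquad|s_5|\le0.225 .
\end{equation}
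If the mean is $(z_1,z_2)$, then
\[
\bbE F=\Big(z_1-\frac{z_1^3}3-s_2z_1-\frac{s_3}3-z_2,\ \frac{z_1+\frac13-z_2}{10}\Big).
\]
It follows that $g$ points strictly inwards on $\partial D$.

Given a solution of \eqref{eq:MV}, define $Z$ and $z=\bbE Z$ as after \eqref{eq:inward}. Then $\dot z=\delta\bbE F(Z)+o(1)$, and the Lyapunov function $z_1^2+10z_2^2$ shows that $z$ is bounded. Put $R_i=\limsup|z_i|$. The second equation gives $R_2\le R_1+\frac13$. Evaluate the first along times where $|z_1|\to R_1$ and $\dot z_1\to0$. This gives $R_1^3/3-R_1\le R_2+0.08$. Hence $R_1^3/3-2R_1\le0.42$, so $R_1<2.6$ and $R_2<3$. Thus $\dist(m_t,D)\to0$. In particular, by Theorem~\ref{th:main}(2)--(3), stationary solutions correspond to zeros of $g$ in $D$.

\smallskip
\emph{Step 3: every stationary solution satisfies $0.36<\bbE x^2<0.89$.} Write $\bbE x=-N$. The equation $g=0$ gives $\bbE x^3=-1$, that is,
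\begin{equation}\label{eq:cubic}
N^3+3Ns_2=1+s_3 .
\end{equation}
By \eqref{eq:moments}, $0.6<N<1.07$. This proves the lower bound.

Put $\tau=t-s$. The Jacobian $J=J_{s,t}$ satisfies $|J_{11}|,|J_{22}|\le e^{-\rho\tau}$. Variation of constants in each row then gives $|J_{12}|\le0.2\,\tau e^{-\rho\tau}$ and $|J_{21}|\le0.02\,\tau e^{-\rho\tau}$. The stationary law is a limit of laws of solutions of \eqref{eq:forced} started from a point. So \eqref{eq:CO} yields
\[
|\Cov(f(x),y)|\le0.4\int_0^\infty0.22\,\tau e^{-2\rho\tau}\dd\tau\ \bbE|f'(x)|\le0.0375\,\bbE|f'(x)| .
\]
Hence $|\bbE\tilde x\tilde y|\le0.04$ and $|\bbE\tilde x^2\tilde y|\le0.04$.

Five times the drift of $\tilde x$ equals $-(4+N^2)\tilde x+N(\tilde x^2-s_2)-(\tilde x^3-s_3)/3-\tilde y$. The stationarity of $s_2$ and $s_3$ therefore reads
\begin{align*}
(4+N^2)s_2&=1+Ns_3-s_4/3-\bbE\tilde x\tilde y\ \ge\ 0.89+Ns_3,\\
(4+N^2-s_2/3)s_3&=N(s_4-s_2^2)-s_5/3-\bbE\tilde x^2\tilde y\ \le\ 0.206N+0.115 .
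\end{align*}
The function $(0.206N+0.115)/(3.912+N^2)$ increases on $[0.6,1.07]$, so the second line gives $s_3\le0.067$. Inserting the first line in \eqref{eq:cubic}, we get
\[
1\ge N^3+\frac{2.67N-0.067(4-2N^2)}{4+N^2}.
\]
The right-hand side increases with $N$ and exceeds $1.006$ at $N=0.83$. So $N<0.83$. By \eqref{eq:cubic},
\[
\bbE x^2=N^2+s_2\le\frac23N^2+\frac{1.067}{3N}.
\]
This bound is convex in $N$ and is below $0.89$ at $N=0.6$ and at $N=0.83$. The claim follows.

\smallskip
\emph{Step 4: every zero $m_*$ of $g$ in $D$ is a source.} Consider \eqref{eq:lin} along the stationary solution, with $\xi_0$ deterministic. Put $\theta=1-\bbE x^2\in(0.11,0.64)$, $\bar A=\bbE[DF]$ and $\Xi=x^2-\bbE x^2$. The Poincar\'e inequality gives $\Vert\Xi\Vert^2\le4v\,\bbE x^2\le0.94$. Since $k+\omega-\delta\Lambda>1.5$, equations \eqref{eq:neta} and \eqref{eq:u} give
\[
\dot n=\delta\big(\bar An-\bbE[\Xi u_1]\,e_1\big),\qquad\tfrac12\partial^+\Vert u\Vert^2\le-1.5\Vert u\Vert^2-\delta n_1\bbE[\Xi u_1],
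\]
where $e_1=(1,0)$ and the subscripts now denote coordinates. The matrix
\[
\Sigma=\begin{pmatrix}1&-9.9\,\theta\\-9.9\,\theta&10-9.9\,\theta+99\,\theta^2\end{pmatrix}
\]
is positive definite, and
\[
n\cdot\Sigma\bar An=0.01\,\theta n_1^2+(10.89\,\theta-9.9\,\theta^2-1)n_2^2 .
\]
In the derivative of $\Vert u\Vert^2-n\cdot\Sigma n$, the terms $n_1\bbE[\Xi u_1]$ cancel. We obtain
\begin{align*}
\tfrac12\partial^+\big(\Vert u\Vert^2-n\cdot\Sigma n\big)&\le-\delta\,n\cdot\Sigma\bar An-1.5\Vert u\Vert^2+9.9\,\delta\theta|n_2|\,\Vert\Xi\Vert\,\Vert u\Vert\\
&\le-\delta\big(0.01\,\theta n_1^2+(10.89\,\theta-13.04\,\theta^2-1)n_2^2\big).
\end{align*}
The coefficient $10.89\,\theta-13.04\,\theta^2-1$ is concave in $\theta$ and positive at $0.11$ and $0.64$. So the right-hand side is at most $-c|n|^2$ for some $c>0$. Integrating as in Proposition~\ref{prop:cone}, and using $u_0=0$, we get
\[
\int_0^T|n_t|^2\dd t\le C|n(T)|^2\quad\text{for all }T,
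\]
where $n(T)$ is the value of $n$ at time $T$. Now $\dot n=\delta\,\mathbf L_t(\mu^{m_*})\,n$, and $\mathbf L_t(\mu^{m_*})\to Dg(m_*)$ by \eqref{eq:Dg}. Prescribe $n(T)=e$ and let $T\to\infty$. By Fatou's lemma, $\int_0^\infty|e^{-s\delta Dg(m_*)}e|^2\dd s<\infty$ for every $e$. So both eigenvalues of $Dg(m_*)$ have positive real part.

\smallskip
\emph{Step 5: conclusion.} The field $g$ points inwards on $\partial D$, and all its zeros in $D$ are nondegenerate with index $+1$. Hence it has exactly one zero in $D$. This zero is a source, so it is not in the $\omega$-limit set of any other trajectory. By the Poincar\'e-Bendixson theorem, every non-constant trajectory of $\dot z=\delta g(z)$ with $\dist(z_t,D)\to0$ converges to a periodic orbit. Such trajectories exist, since $D$ is positively invariant. Theorem~\ref{th:FHN} now follows from Theorem~\ref{th:main}(2) and~(4).

\end{document}
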